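# Compression of Poincaré embeddings beyond the metastable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein proved that a Poincaré embedding of $M\times I$ in $X\times I$ compresses to an embedding of $M$ in $X$ if and only if its link vanishes, provided $3p+4\le 2n$. We remove the metastable hypothesis. In every codimension at least three, compression is decided by finitely many obstructions in explicit stable groups, and the first vanishes exactly when the link is stably trivial. It follows that Klein's theorem holds for $3p+3\le 2n$, and that one further obstruction suffices for $4p+5\le 3n$. We show that his statement is false for $3p+2=2n$.

## 1. Introduction

Let $M$ and $X$ be homotopy finite Poincaré spaces of dimension $n$, possibly with boundary, with $X$ connected. Throughout, assume
$$\operatorname{codim}M\ \ge\ q=n-p\ \ge\ 3 .$$
That is, $M$ has homotopy dimension at most $p$ and $\partial M\to M$ is $(q-1)$-connected. *Embedding* means interior Poincaré embedding, as in [K2, §2.4]. An embedding $e$ of $M\times D^j$ in $X\times D^j$ *compresses* if it is concordant to the decompression of an embedding of $M$ in $X$.

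For $j=1$, let $W$ be the complement of $e$. The lower face of $M\times I$ defines the *link* $[\nu^+]\in[M^+,W]_X$, which is trivial if $e$ compresses.

### Previous results

Klein [K2, Theorem A] proved the converse when $3p+4\le 2n$. The case $X=D^n$ goes back to Williams [Wi] and Richter [R]. Klein's 2026 sequel [K4] extends the theorem to triads, under the same inequality. For smooth manifolds, Hodgson's thickening theorem gives $3p+3\le 2n$; see [K2, §1.5].

Beyond the metastable range, smooth embeddings are described by the Goodwillie–Weiss tower [GW, GK2]. For Poincaré embeddings, Goodwillie and Klein [GK1] proved multiple disjunction estimates. Klein [K3] constructed a tower for "unlinked" embeddings when $X=D^n$ and $\partial M\to M$ has a section. He also asked for a version of the Goodwillie–Weiss tower for Poincaré embeddings [K3, Question 1.2]. I know of no earlier compression theorem for general Poincaré spaces outside the range $3p+4\le 2n$.

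### New results

Fix the underlying map $f\colon M\to X$. We use the following notation.

* $T=X\cup_{\partial M}M$ is the fibrewise quotient, $\mathbf T$ is its fibrewise suspension spectrum, and $\mathbf C=\Sigma^{-1}\mathbf T$. Smash products are fibrewise over $X$.
* $\Gamma$ denotes sections over $X$ that are trivial over $\partial X$. Also $\Gamma_M$ denotes sections of the pullback along $f$.
* $\bar\rho_k$ is the reduced permutation representation of $\Sigma_k$. For an inner product space $V$, the unit sphere is $S(V)$ and the one-point compactification is $S^V$.
* $L_k$ is the $\Sigma_k$-spectrum defined in §3. It is a wedge of $(k-2)!$ spheres $S^{3-k}$. Equivariantly, $L_2=S^{\bar\rho_2}$ and $L_3=S^0$.

For $k\ge2$ put
$$\mathbb L_k(V)=\Gamma\big((L_k\wedge S^{\bar\rho_k\otimes V}\wedge\mathbf C^{\wedge k})_{h\Sigma_k}\big),\qquad
\mathbb K_{k,j}=\Gamma\big((L_k\wedge S(\bar\rho_k\otimes\mathbb R^j)_+\wedge\mathbf C^{\wedge k})_{h\Sigma_k}\big).$$
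The fibres of $\mathbf C$ are $(q-1)$-connective, and $\Gamma$ lowers connectivity by at most $n$. So $\mathbb L_k(0)$ and $\mathbb K_{k,j}$ have no homotopy below degree
$$c_k=k(q-2)+3-n .$$
For example, $c_3=2n-3p-3$ and $c_4=3n-4p-5$.

The *space of compressions* $\mathcal K$ of $e$ is the homotopy fibre at $e$ of the decompression map between embedding spaces. It is nonempty exactly when $e$ compresses.

**Theorem A.** *Let $e$ be an embedding of $M\times D^j$ in $X\times D^j$, with $j\geq1$. There is a tower*
$$\mathcal K\to\cdots\to\mathcal K_3\to\mathcal K_2\to\mathcal K_1\simeq *$$
*with the following properties.*

1. *Each $y\in\mathcal K_{k-1}$ has an obstruction $o_k(y)\in\pi_{-1}\mathbb K_{k,j}$. The fibre of $\mathcal K_k\to\mathcal K_{k-1}$ over $y$ is empty if $o_k(y)\ne0$, and is equivalent to $\Omega^\infty\mathbb K_{k,j}$ otherwise.*
2. *The map $\mathcal K\to\mathcal K_k$ is $c_{k+1}$-connected. In particular, if $(k+1)p+2k-1\le kn$, then $e$ compresses if and only if $\mathcal K_k\neq\emptyset$.*
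3. *For $j=1$, the class $o_2$ vanishes if and only if $[\nu^+]$ is stably trivial.*

Since $q\ge3$, the inequality in (2) holds for all large $k$. The cases $k=2$ and $k=3$ give the following.

**Corollary B.** *Let $j=1$.*

1. *If $3p+3\le 2n$, then $e$ compresses if and only if $[\nu^+]$ is trivial.*
2. *If $4p+5\le 3n$, then $e$ compresses if and only if $[\nu^+]$ is stably trivial and the class*
$$o_3(y)\in\pi_{-1}\Gamma\big((S(\bar\rho_3)_+\wedge\mathbf C^{\wedge3})_{h\Sigma_3}\big)$$
*vanishes for some $y\in\mathcal K_2$.*

The proof of [K2, Theorem F] needs its last dimension only to apply [K2, Theorem A], so that theorem also improves by one dimension. This removes the exceptional case, 3-complexes in dimension 6, from the Whitney embedding theorem [K2, Corollary G].

The range in Corollary B(1) is optimal in every codimension.

**Theorem C.** *Let $q\ge3$, $p=2q-2$ and $n=3q-2$, so that $3p+2=2n$. There is a compact smooth $n$-manifold $M$ with $\operatorname{codim}M\ge q$ such that $M\times I$ has a Poincaré embedding in $D^n\times I$ with trivial link, but $M$ has no Poincaré embedding in $D^n$.*

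Theorem A comes from a tower for the embedding space itself. Let $E(V)$ be the space of embeddings of $M\times D(V)$ in $X\times D(V)$ with underlying map $f$.

**Theorem D.** *There is a tower $E(V)\to\cdots\to E_2(V)\to E_1(V)$, natural in $V$, with the following properties.*

1. *$E_1$ is constant, with value the space $\operatorname{colim}_sE(\mathbb R^s)$ of Poincaré immersions.*
2. *A point of $E_{k-1}(0)$ lifts to $E_k(0)$ if and only if an obstruction in $\pi_{-1}\mathbb L_k(0)$ vanishes. The space of lifts is then $\Omega^\infty\mathbb L_k(0)$.*
3. *The map $E(0)\to E_k(0)$ is $\big(k(n-p-2)+1-p\big)$-connected.*

The number in (3) is $c_{k+1}$. It equals the convergence estimate for the smooth Goodwillie–Weiss tower.

### Method

We replace $\partial M$ by a variable space $A$ over $M$. We apply Goodwillie calculus in $A$ and orthogonal calculus in $V$. Each Goodwillie layer is an extension of two pieces, and Poincaré duality identifies the map between pieces of adjacent layers with the Lie bracket. The bracket is surjective, which accounts for the gain of one dimension.

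The estimates in §4 adapt arguments of [K1] and [GK1]. The idea of sharpening a crude estimate by computing the layers of a tower appears in [GK2]. The fibre sequence in §5 is a fibrewise form of [K3, Theorem A].

## 2. Tools

We work in $\infty$-categories, and "natural" means coherently natural. Group actions on spectra are Borel actions. A map is $r$-connected if its fibres are $(r-1)$-connected, so $0$-connected means surjective on $\pi_0$. The letter $c$ denotes a constant independent of the variable in an estimate.

For a spectrum $\mathbb E$ and a point $o\in\Omega^\infty\Sigma\mathbb E$, let $\operatorname{Null}(o)$ be the space of paths from $o$ to $0$. It is nonempty exactly when $[o]=0$ in $\pi_{-1}\mathbb E$, and is then equivalent to $\Omega^\infty\mathbb E$. The following is formal.

**(N)** Given $g\colon\mathbb E\to\mathbb E'$, a point of $\operatorname{Null}(go)$ is a lift $\tilde o$ of $o$ to $\Omega^\infty\Sigma\operatorname{fib}(g)$. The fibre of $\operatorname{Null}(o)\to\operatorname{Null}(go)$ over this point is $\operatorname{Null}(\tilde o)$.

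### Cubes

We use [G1, Theorems 2.3 and 2.6].

**(B1)** A strongly cocartesian $t$-cube with $m$-connected edges is $(t(m-1)+1)$-cartesian.

**(B2)** Suppose each $t$-dimensional face containing the final vertex of an $r$-cube is $\kappa_t$-cartesian, with $\kappa_t$ nondecreasing. Then the cube is $\kappa$-cocartesian, where $\kappa$ is the minimum of $r-1+\sum\kappa_{t_i}$ over partitions $r=\sum t_i$.

### Goodwillie calculus

See [G2, §§1–4] and [L, §§6.1.1–6.1.2]. Let $\mathcal A$ be the category of homotopy finite spaces over $M$. Call $A\in\mathcal A$ $m$-connected if $A\to M$ is. For a functor $G$ on $\mathcal A$, put
$$\mathsf T_kG(A)=\lim_{\emptyset\ne S\subset\{0,\dots,k\}}G(A*_MS),\qquad P_kG=\operatorname{colim}_i\mathsf T_k^iG .$$
Then $P_k$ is the left exact localization onto $k$-excisive functors.

**(H1)** Suppose a natural map is $((k+1)m-c)$-connected on $m$-connected objects, for all $m\ge2$. Applying $\mathsf T_k$ improves this estimate by one, so the map is a $P_k$-equivalence.

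**(H2)** If $G$ takes values in spaces and $G(M)\simeq*$, there is a $k$-homogeneous spectrum-valued functor $\mathbb D_kG$ with
$$P_kG\simeq\operatorname{fib}\big(P_{k-1}G\to\Omega^\infty\Sigma\mathbb D_kG\big),$$
naturally in $G$. No base point in $G$ is needed; see also [ABFJ]. Restriction to retractive spaces over $M$ is an equivalence on categories of homogeneous spectrum-valued functors.

The same facts hold for functors of pointed spaces. Write $P_kY$ for the tower of the identity. Its layers are
$$\mathbf D_kY=(\partial_k\wedge Y^{\wedge k})_{h\Sigma_k},$$
a formula that also makes sense for spectra $Y$. If $Y$ is $m$-connected with $m\geq1$, then $Y\to P_kY$ is $((k+1)m-c)$-connected. In general, $k$-homogeneous functors of pointed spaces that preserve filtered colimits are equivalent, by this formula, to $\Sigma_k$-spectra.

By [J, AM], $\partial_k$ is a wedge of $(k-1)!$ spheres $S^{1-k}$. The partition complex model gives
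$$\partial_1=S^0,\qquad\partial_2=S^{-1},\qquad\Sigma^2\partial_3=\operatorname{cofib}\big(S^0\to\operatorname{Ind}_{\Sigma_2}^{\Sigma_3}S^0\big).$$
The actions on these spheres are trivial, and the last map is the diagonal.

### Orthogonal calculus

See [We] and its erratum, and [BO]. Let $\mathcal J$ be the category of finite-dimensional inner product spaces and isometric embeddings. Functors on $\mathcal J$ have left exact localizations $P_i^\perp$ onto polynomial functors of degree at most $i$.

**(O1)** A natural map that is $((i+1)\dim V-c)$-connected at every $V$ is a $P_i^\perp$-equivalence.

**(O2)** For $i\ge1$, homogeneous spectrum-valued functors of degree $i$ are equivalent to $O(i)$-spectra, via $\Theta\mapsto(\Theta\wedge S^{\mathbb R^i\otimes V})_{hO(i)}$. The functor $\Omega^\infty$ identifies them with homogeneous functors to pointed spaces. In particular, precomposition with $V\mapsto U\oplus V$ is an autoequivalence of this category.

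By induction from $\Sigma_k$ to the orthogonal group, $V\mapsto\mathbf D_k\Sigma^VY$ is homogeneous of degree $k$. Similarly,
$$V\mapsto\Omega^V\mathbf D_k\Sigma^VY=(\partial_k\wedge S^{\bar\rho_k\otimes V}\wedge Y^{\wedge k})_{h\Sigma_k}$$
is homogeneous of degree $k-1$, and is constant for $k=1$. By (O1), the degree $i$ approximations of $\Sigma^VY$ and $\Omega^V\Sigma^VY$ are $P_i\Sigma^VY$ and $\Omega^VP_{i+1}\Sigma^VY$; compare [A]. The functors $\Gamma$ and $\Gamma_M$ are finite limits, so they commute with these approximations.

## 3. The bracket

Fix $k\ge2$. Let $Y$ be a wedge of $k$ spheres $S^a$, with $a$ large and even, and let $\iota_1,\dots,\iota_k$ be the inclusions. Let $\operatorname{Lie}_k\subset\pi_{k(a-1)+1}Y$ be spanned by the iterated Whitehead products that contain each $\iota_i$ once.

By Hilton's theorem, this is the lowest homotopy group of the $k$th cross effect of the identity at these spheres. The Goodwillie tower therefore identifies it with $\pi_{1-k}\partial_k$. It is a free $\mathbb Z[\Sigma_{k-1}]$-module on $[\iota_1,[\iota_2,\dots,[\iota_{k-1},\iota_k]\dots]]$.

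It follows that the restriction of $\partial_k$ to $\Sigma_{k-1}$ is induced, and hence coinduced, from $S^{1-k}$. So homotopy classes of $\Sigma_{k-1}$-maps $\Sigma^{-1}\partial_{k-1}\to\partial_k$ correspond bijectively to equivariant homomorphisms $\operatorname{Lie}_{k-1}\to\operatorname{Lie}_k$. The homomorphism $w\mapsto[w,\iota_k]$ thus defines a $\Sigma_k$-map
$$\operatorname{br}\colon\operatorname{Ind}_{\Sigma_{k-1}}^{\Sigma_k}\Sigma^{-1}\partial_{k-1}\to\partial_k .$$
Define $L_k=\Sigma\operatorname{cofib}(\operatorname{br})$. This is modelled on the exact sequence of Robinson and Whitehouse for the tree representation [RW].

**Lemma 3.1.** *$L_k$ is a wedge of $(k-2)!$ spheres $S^{3-k}$. The map $\Sigma\partial_2\to L_2$ is the inclusion $S^0\to S^{\bar\rho_2}$, and $L_3=S^0$ with trivial action.*

*Proof.* On $\pi_{1-k}$, the map $\operatorname{br}$ is a surjection of free abelian groups of ranks $k(k-2)!$ and $(k-1)!$. This proves the first claim.

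For $k=2$, the map $\Sigma\operatorname{br}$ is, up to sign, the fold map $(\Sigma_2)_+\to S^0$.

For $k=3$, the $\Sigma_2$-invariants of $\pi_0\Sigma^2\partial_3=\mathbb Z^3/\mathbb Z$ are generated by the third basis vector. Surjectivity forces $\Sigma^2\operatorname{br}$ to be, up to sign, the quotient map $\operatorname{Ind}S^0\to\Sigma^2\partial_3$. Its fibre is $L_3$, and is $S^0$. ∎

We next show that the bracket arises from change of base point. For a pointed space $Y$, put $Y_V=Y*S(V)\simeq\Sigma^VY$. Consider the evaluation fibration
$$\operatorname{Map}\big((S^0)_V,Y_V\big)\to\operatorname{Map}(*_V,Y_V)\simeq Y_V .$$
It has a section, and its fibre over $z$ is $\Omega^V_zY_V$. Joining with spheres makes the fibration and its section natural in $V$. Fibre transport is a pointed action of $\Omega Y_V$ on $\Omega^VY_V$. Restricting along the unit $Y\to\Omega^V\Sigma^VY$ gives
$$\mu_V\colon(\Omega\Sigma^VY)_+\wedge Y\to\Omega^V\Sigma^VY,$$
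natural in $V$ and $Y$. For fixed $V$, it is adjoint to $\mu_0$ for the space $\Sigma^VY$.

Put $R(Y)=\Omega\operatorname{fib}(Y\to P_{k-2}Y)$. Write $\phi\mapsto\bar\phi$ for the natural map $R(Y)\to\Omega^\infty\Omega\mathbf D_{k-1}Y$.

**Proposition 3.2.** *There is a map, natural in $V$ and $Y$,*
$$\beta_V\colon\Omega\mathbf D_{k-1}(\Sigma^VY)\wedge Y\to\Omega^V\mathbf D_k(\Sigma^VY)$$
*with the following properties.*

1. *As natural maps $R(\Sigma^VY)_+\wedge Y\to\Omega^VP_k\Sigma^VY$, we have $\mu_V(\phi,y)\simeq y+\beta_V(\bar\phi\wedge y)$. The sum denotes the principal action of the $k$th layer.*
2. *Up to sign, $\beta_V$ is naturally homotopic to the map induced by $\operatorname{br}\wedge S^{\bar\rho_k\otimes V}$. Here we identify $\bar\rho_k|_{\Sigma_{k-1}}$ with the permutation representation $\mathbb R^{k-1}$.*

*Proof.* Abbreviate $R=R(\Sigma^VY)$. If $Y$ is $m$-connected, then $R$ is $((k-1)m-c)$-connected. So $Y\to R_+\wedge Y$ is a $P_{k-1}$-equivalence in $Y$. Hence the space of natural maps $R_+\wedge Y\to\Omega^VP_{k-1}\Sigma^VY$ extending the unit is contractible.

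By (H2), the corresponding space for $P_k$ is a torsor for the natural maps
$$\Sigma^\infty R\wedge Y\to\Omega^V\mathbf D_k\Sigma^VY .$$
Since $2(k-1)\ge k$, the map $\Sigma^\infty R\to\Omega\mathbf D_{k-1}\Sigma^VY$ is $(km-c)$-connected. Its smash product with $Y$ is therefore a $P_k$-equivalence. So the difference between $\mu_V$ and the projection to $Y$ factors uniquely through a map $\beta_V$. This proves (1). Uniqueness also shows that, for fixed $V$, the map $\beta_V$ is adjoint to $\beta_0$ for $\Sigma^VY$.

The source and target of $\beta_V$ are $k$-homogeneous in $Y$. So $\beta$ corresponds to a $\Sigma_{k-1}$-map, natural in $V$,
$$\Sigma^{-1}\partial_{k-1}\wedge S^{\mathbb R^{k-1}\otimes V}\to\partial_k\wedge S^{\mathbb R^{k-1}\otimes V}.$$
Because $\partial_k$ is coinduced, such a map is a finite list of natural self-maps of $\Sigma^\infty S^{\mathbb R^{k-1}\otimes V}$. By (O2), homotopy classes of these self-maps form the group $\mathbb Z[\pi_0O(k-1)]$. The class $u\cdot1+v\cdot(\text{reflection})$ has degree $u+v$ at $V=0$ and degree $u-v$ at $V=\mathbb R$. It therefore suffices to check (2) on homology at these two values of $V$.

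At $V=0$, the orbit map $\Omega Y\to\Omega^aY$ of $\iota_k$ is the connecting map of the evaluation fibration $\operatorname{Map}(S^a,Y)\to Y$. By Whitehead's theorem [Wh], it induces $\pm[-,\iota_k]$ on homotopy. Every $w\in\operatorname{Lie}_{k-1}$ lifts to $\pi_*R(Y)$. Also, $\pi_*\mathbf D_kY\to\pi_*P_kY$ is injective on the summand given by the $k$th cross effect. So (1) shows that $\beta_0$ induces $w\mapsto\pm[w,\iota_k]$.

At $V=\mathbb R$, the map is adjoint to $\beta_0$ for $\Sigma Y$. Its coefficient map is thus that of $\beta_0$ smashed with a self-equivalence of $S^{k-1}$. This self-equivalence compares the splittings of $\mathbb R^k$ given by the last coordinate axis and by the diagonal. They differ by a shear, so it has degree one. ∎

## 4. Spaces of complements

Homology has coefficients in $\mathbb Z[\pi_1X]$ unless stated otherwise. For $A$ over $M$ put $A_V=A*_MS(V)$, and for $C$ over $X$ put $C_V=C*_XS(V)$. Thus $(\partial M)_V=\partial(M\times D(V))$ and $(\partial X)_V=\partial(X\times D(V))$.

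A *complement* for $A\in\mathcal A$ is a factorization $A\to C\to X$ of $A\to M\to X$, with $C$ homotopy finite, such that $M\cup_AC\to X$ is an equivalence.

Suppose $A$ is $m$-connected with $m\ge2$. Then $C\to X$ is $m$-connected and $H_*(C,A)\cong H_*(X,M)$. By Whitehead's theorem, every map of complements for $A$ is an equivalence. By [Wa], finiteness of $C$ is automatic.

Let $F(V,A)$ be the space of complements $C$ for $A_V$ equipped with a map $(\partial X)_V\to C$ over $X$. Pushout makes this a functor of $A$, and $F(V,M)\simeq*$. Decompression $F(V,A)\to F(V\oplus U,A)$ sends $C$ to
$$C_U\simeq C\cup_{A_V}A_{V\oplus U}$$
and joins the boundary map with $S(U)$.

The join is symmetric monoidal, so decompression is an action of the symmetric monoidal groupoid of inner product spaces. This action commutes with pushout. A morphism $V\to V'$ in $\mathcal J$ is a decomposition $V'=V\oplus U$, so $F$ is a functor on $\mathcal J\times\mathcal A$.

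A point of $F(V,\partial M)$ is a Poincaré embedding exactly when the fundamental class of $X\times D(V)$ collapses to a fundamental class of $M\times D(V)$ [K1, Lemma 2.3; K2, §2.4]. Thus $E(V)$ is a union of components of $F(V,\partial M)$. Decompression preserves and reflects this condition. It also covers an equivalence on spaces of underlying maps, so fixing $f$ does not change its homotopy fibres.

Choose $d_0\ge2$ bounding the dimensions of finite models of $M$, $X$, $\partial X$ and the pair $(X,M)$.

**Lemma 4.1.** *Let $A$ be 2-connected, let $d\ge d_0$, and let $Z$ be a complex of dimension at most $d$. Let $A\amalg Z\to B$ be a map over $X$. Assume that $B\to X$ is 2-connected and that $H_i(X,M\cup_AB)=0$ for $i\le r$. Then the space of factorizations $A\amalg Z\to C\to B$, with $C$ a complement for $A$, is $(r-d-2)$-connected.*

*Proof.* We may assume $r\ge d+1$. Let $C'$ be the $d$-skeleton of a relative CW model of $(B,A)$. The chain complex of $(X,M\cup_AC')$ is equivalent to a free complex of dimension at most $d+1$. It has no homology in degrees at most $d$. So its only homology module $H$, in degree $d+1$, is projective.

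Wedge onto $C'$ a sufficiently large infinite set of $d$-spheres, mapped trivially to $B$. By the Eilenberg swindle, this makes $H$ free. The map
$$\pi_{d+1}(B,C')\cong H_{d+1}(B,C')\to H$$
is onto. Attaching cells along lifts of a basis gives a complement $C$ with a map to $B$.

For any complement $C\to B$ we have $H_i(B,C)\cong H_{i+1}(X,M\cup_AB)$. So $C\to B$ is $(r-1)$-connected. Hence $Z\to B$ lifts to $C$, and the space of factorizations is nonempty.

The space of paths from $C_1$ to $C_2$ is the space of lifts of $C_1\to B$ to $C_2$, relative to $A\amalg Z$. The pair $(C_1,A\amalg Z)$ has cohomological dimension at most $d+1$. By obstruction theory, this space of lifts is $(r-d-3)$-connected. ∎

From now on, $P_kF$ is taken in the variable $A$.

**Proposition 4.2.** *If $A$ is $m$-connected, $m\ge2$ and $k\ge1$, then $F(V,A)\to P_kF(V,A)$ is $\big((k+1)(m-1)+k\dim V-d_0\big)$-connected.*

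*Proof.* By (H1), it suffices to prove this for $F\to\mathsf T_kF$. Put $m'=m+\dim V$ and $A_S=A_V*_MS$. A point of $\mathsf T_kF(V,A)$ is a punctured cube of complements $C_S$ for $A_S$, under $(\partial X)_V$. Complete it to a cartesian cube with initial vertex $B$. The fibre of $F\to\mathsf T_kF$ at this point is the space in Lemma 4.1 for the map $A_V\amalg(\partial X)_V\to B$.

Each proper face containing the final vertex is strongly cocartesian with $m'$-connected edges. By (B1), such a face of dimension $t$ is $(t(m'-1)+1)$-cartesian. The map from $B$ to the final vertex is a composite of base changes of the cartesian comparison maps of these faces. Hence $B\to X$ is 2-connected. By (B2), the full cube is $((k+1)m'+1)$-cocartesian.

The cube $(A_S)$ is cocartesian. Away from the initial vertex, the cube of chain complexes of $(C_S,A_S)$ is constant, with value the chain complex of $(X,M)$. Its total cofibre is therefore the $k$-fold suspension of the chain complex of $(X,M\cup_{A_V}B)$. It follows that
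$$H_i(X,M\cup_{A_V}B)=0\qquad\text{for }i\le(k+1)(m'-1)+2 .$$
Apply Lemma 4.1 with $d=d_0+\dim V$. ∎

For any $A$, put $T=X\cup_AM$, and define $\mathbf T$ and $\mathbf C$ as in §1.

**Proposition 4.3.** *There is a fibre sequence $\mathbb D'_k\to\mathbb D_kF\to\mathbb D''_k$, natural in $V$ and $A$, where*
$$\mathbb D'_k(V)=\Gamma_M(\mathbf D_k\Sigma^V\mathbf C),\qquad\mathbb D''_k(V)=\Sigma\Gamma(\Omega^V\mathbf D_k\Sigma^V\mathbf C).$$
*These are homogeneous in $V$ of degrees $k$ and $k-1$ respectively.*

*Proof.* By (H2), we may restrict to retractive $A$. Then $F$ is naturally pointed by the complement $C=X\cup_MA$, with boundary map $\partial X\to X\to C$. Moreover $\Sigma^\infty C\simeq\mathbf C$.

For 2-connected $A$, the space $\Omega F(V,A)$ consists of all self-maps of $C_V$ over $X$ and under $A_V\amalg(\partial X)_V$. Since $C_V=X_V\cup_{M_V}A_V$, these are the maps $X_V\to C_V$ over $X$ that agree with the inclusion on $M_V\amalg(\partial X)_V$. Here $X_V=X\times D(V)$ and $M_V=M\times D(V)$. We obtain a fibre sequence
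$$\Omega F(V,A)\to\Gamma(\Omega^V\Sigma^VC)\to\Gamma_M(\Sigma^VC).$$
Decompression acts by suspension on the middle term and by inclusion on the last, so the sequence is natural in $V$. Apply $\mathbb D_k$ and rotate. ∎

## 5. Normal invariants

Write $A_{\mathbb R}=M_-\cup_AM_+$ and $(\partial X)_{\mathbb R}=X_-\cup_{\partial X}X_+$, where the signs label two copies. Let $N(V,A)$ be the space of points $W\in F(\mathbb R\oplus V,A)$ equipped with a homotopy over $X$ between $M_-\to W$ and $M\to X_-\to W$. Forgetting the homotopy gives a natural map
$$b\colon N(V,A)\to F(\mathbb R\oplus V,A).$$

Such a homotopy determines a map of complements $T_V=X_-\cup_{M_-}A_{\mathbb R\oplus V}\to W$. For 2-connected $A$, this map is an equivalence. The remaining datum is a map $(\partial X)_{\mathbb R\oplus V}\to T_V$ over $X$ and under $X_-$. Thus
$$N(V,A)\simeq\Gamma(\Omega^V\Sigma^VT),$$
and $b$ is Browder's construction, as in [K2, §3]. The fibres of $b$ are path spaces in $\Gamma_M(W)$. So $b$ is $(\dim V-c)$-connected, and its fibre over a point $b(\alpha)$ is $\Gamma_M(\Omega\Sigma^VT)$.

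**Lemma 5.1.** *The composite $\mathbb D_kN(V)\to\mathbb D_kF(\mathbb R\oplus V)\to\mathbb D''_k(\mathbb R\oplus V)$ is an equivalence.*

*Proof.* By (H2), assume that $A$ is retractive. The fibres of the two maps are then $\Gamma_M(\Omega\mathbf D_k\Sigma^VT)$ and $\mathbb D'_k(\mathbb R\oplus V)$. So the fibre of the composite is homogeneous of degree $k$ in $V$. It is also polynomial of degree at most $k-1$, because the source and target are. Hence it is zero. ∎

Now take $A=\partial M$. Let $\mathcal O$ be the orientation system of $X$. Call $\alpha\in\pi_0\Gamma(\mathbf T)$ a *normal invariant* if $\alpha\cap[X]\in H_n(M,\partial M;f^*\mathcal O)$ is a fundamental class. For $\alpha\in N(V,\partial M)$, the point $b(\alpha)$ is an embedding exactly when the stable class of $\alpha$ is a normal invariant.

Let $\Delta\colon T\to M^+\wedge T$ be the diagonal, where $M^+=M\amalg X$.

**Lemma 5.2.** *Let $\alpha$ be a normal invariant, and let $\mathcal Z$ be a bounded below spectrum parametrized over $X$. Then*
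$$D_\alpha\colon\Gamma_M(\mathcal Z)\to\Gamma(\mathcal Z\wedge\mathbf T),\qquad\phi\mapsto(\phi\wedge1)\Delta\alpha,$$
*is an equivalence.*

*Proof.* Both sides are exact in $\mathcal Z$ and lower connectivity by a bounded amount. By Postnikov induction, we may assume that $\mathcal Z=H\mathcal B$ for a local system $\mathcal B$. Apply Poincaré duality for $X$ to the Postnikov layers of the $H\mathbb Z$-module $H\mathcal B\wedge\mathbf T$. This shows that
$$\cap[X]\colon\pi_{-i}\Gamma(H\mathcal B\wedge\mathbf T)\to H_{n-i}\big(M,\partial M;f^*(\mathcal B\otimes\mathcal O)\big)$$
is an isomorphism. Its composite with $D_\alpha$ is cap product with $\alpha\cap[X]$, which is an isomorphism by hypothesis. ∎

## 6. The tower

We now evaluate all functors at $A=\partial M$. Using (H2) and Proposition 4.3, define
$$Q_k=\operatorname{fib}\big(P_{k-1}F\to\Omega^\infty\Sigma\mathbb D''_k\big).$$
There are maps $P_kF\to Q_k\to P_{k-1}F$, and
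$$P_kF=\operatorname{fib}\big(Q_k\to\Omega^\infty\Sigma\mathbb D'_k\big).$$
By induction, $Q_k$ is polynomial in $V$ of degree at most $k-1$.

The spectrum $\mathbb D'_k(V)$ is $(k(q-2+\dim V)+1-p)$-connective. Together with Proposition 4.2, this shows that
$$F(V)\to Q_k(V)\ \text{ is }\ \big(k(q-2+\dim V)-c\big)\text{-connected},\tag{6.1}$$
with $c$ independent of both $k$ and $V$. By (O1), $Q_k=P_{k-1}^\perp F$.

In particular, $Q_1$ is constant with value $\operatorname{colim}_sF(\mathbb R^s)$. Let $E_1\subset Q_1$ be the union of components $\operatorname{colim}_sE(\mathbb R^s)$, and let $E_k\subset Q_k$ be its preimage. Its preimage in $F$ is $E$.

Fix $k\ge2$ and $x\in E_{k-1}(0)$. Since $0$ is initial in $\mathcal J$, this gives compatible points of all the spaces $Q_{k-1}(V)$. Let $G_x$ and $G'_x$ be the fibres of $Q_k\to Q_{k-1}$ and $P_{k-1}F\to Q_{k-1}$ at these points.

**Proposition 6.1.** *There are a fibre sequence of functors of $V$*
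$$\mathbb D''_k\to\mathbb L_k\xrightarrow{\ g\ }\mathbb D'_{k-1}$$
*and a point $o\in\Omega^\infty\Sigma\mathbb L_k(0)$ with the following properties.*

1. *If $o_V$ is the image of $o$ at $V$, then $G_x(V)\to G'_x(V)$ is naturally equivalent to $\operatorname{Null}(o_V)\to\operatorname{Null}(go_V)$.*
2. *Up to an automorphism of its source, $\mathbb D''_k\to\mathbb L_k$ is induced by $\Sigma\partial_k\to L_k$.*

*Proof.* We first prove (1) with some homogeneous functor $\mathbb L$ in place of $\mathbb L_k$, and then identify $\mathbb L$.

*Step 1: constructing $\mathbb L$.* By construction, $G'_x=\operatorname{Null}(o')$ for a map $o'\colon\mathbb S\to\Sigma\mathbb D'_{k-1}$, where $\mathbb S$ is the constant sphere spectrum. Also, $G_x$ is the fibre of a natural map $\kappa\colon G'_x\to\Omega^\infty\Sigma\mathbb D''_k$.

Put $\mathbb A=\operatorname{fib}(o')$. Then $G'_x$ is the fibre of $\Omega^\infty\mathbb A\to\Omega^\infty\mathbb S$ over $1$. This gives a map $\Sigma^\infty_+G'_x\to\mathbb A$. For large $V$ the space $G'_x(V)$ is nonempty, and a choice of point identifies this map with
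$$\mathbb S\vee\Sigma^\infty\Omega^\infty\mathbb D'_{k-1}(V)\to\mathbb S\vee\mathbb D'_{k-1}(V).$$
It is therefore $(2(k-1)\dim V-c)$-connected. Since $2(k-1)\ge k$, it is a $P^\perp_{k-1}$-equivalence.

The functor $\mathbb D''_k$ has degree $k-1$, so $\kappa$ extends to a map $\mathbb A\to\Sigma\mathbb D''_k$. Let $\mathbb B$ be the fibre of this extension. Then $G_x$ is the fibre of $\Omega^\infty\mathbb B\to\Omega^\infty\mathbb S$ over $1$.

Put $\mathbb L=\operatorname{fib}(\mathbb B\to\mathbb S)$, and let $o\colon\mathbb S\to\Sigma\mathbb L$ be the connecting map. There is a fibre sequence $\mathbb D''_k\to\mathbb L\to\mathbb D'_{k-1}$, and (1) holds for it. In particular, $\mathbb L$ is homogeneous of degree $k-1$.

*Step 2: a base point after decompression.* By (6.1) and the connectivity of $b$, for large $s$ the image of $x$ in $Q_{k-1}(\mathbb R^{1+s})$ lifts to a point $\alpha\in N(\mathbb R^s)$. Since $x\in E_{k-1}(0)$, the stable class of $\alpha$ is a normal invariant.

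Put $K=A_{\mathbb R^{1+s}}$ and $Y=X_-\cup_{M_-}K\simeq\Sigma^sT$. Section 5 gives a fibre sequence of pointed functors of $V$,
$$\Gamma_M(\Omega\Sigma^VY)\xrightarrow{\ \theta\ }\Omega^s\Gamma(\Omega^V\Sigma^VY)\xrightarrow{\ b\ }F(\mathbb R^{1+s}\oplus V),\tag{6.2}$$
whose middle term is pointed at $\alpha$.

We compute $\theta$. A point $\phi$ of its source is a self-homotopy of $M_-\to Y_V$. It defines an automorphism $h_\phi$ of the pushout $Y_V=X_-\cup_{M_-}K_V$ that is the identity on $X_-$ and on $K_V$. With loops suitably oriented, $\theta(\phi)=h_\phi\circ\Sigma^V\alpha$.

Regard $K$ as a family of pointed spaces $K_u$, for $u\in M$. A map $K_V\to Y_V$ over $X$ assigns to each $u$ a point $z$ in the fibre of $Y_V$ over $f(u)$, together with a pointed map from $K_u$ to the $V$-fold loop space of that fibre at $z$. This description is natural in $V$. Extending the map over $X_-\cup_{M_-}K_V$, using paths from the points $z$ to the base points, transports these pointed maps along the paths. Fibre transport is what defines $\mu_V$. So, naturally in $V$,
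$$\theta(\phi)=\mu_V\circ(\phi\wedge1)\circ\Delta\circ\alpha .\tag{6.3}$$

*Step 3: identifying $\mathbb L$.* Take the orthogonal layers of degree $k-1$ in (6.2). The layer of the last term is the shift of $G_x$, which is now pointed. By (O2), we get a fibre sequence of spectrum-valued functors
$$\Gamma_M(\Omega\mathbf D_{k-1}\Sigma^VY)\xrightarrow{\ \theta_*\ }\Omega^s\Gamma(\Omega^V\mathbf D_k\Sigma^VY)\to\mathbb L(\mathbb R^{1+s}\oplus V).\tag{6.4}$$

We may compute $\theta_*$ after restricting the source of $\theta$ to $\Gamma_M(R(\Sigma^VY))$ and projecting its target to $\Omega^s\Gamma(\Omega^VP_k\Sigma^VY)$. Neither operation changes this layer. Formula (6.3) and Proposition 3.2(1) then give
$$\theta_*=\Omega^s\Gamma(\beta_V)\circ D_\alpha .$$
By Lemma 5.2, $D_\alpha$ is an equivalence. By Proposition 3.2(2), the cofibre of $\theta_*$ is
$$\Omega^s\Gamma\big((\Sigma^{-1}L_k\wedge S^{\bar\rho_k\otimes V}\wedge Y^{\wedge k})_{h\Sigma_k}\big).$$
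Since $\Sigma^\infty Y=\Sigma^{1+s}\mathbf C$, this is $\mathbb L_k(\mathbb R^{1+s}\oplus V)$. Undoing the shift by (O2) gives $\mathbb L\simeq\mathbb L_k$.

Finally, $b$ induces a map $P_kN(V)\to Q_k(\mathbb R\oplus V)$ covering $P_{k-1}N(V)\to P_{k-1}F(\mathbb R\oplus V)$. So the second map in (6.4) is the shift of the equivalence in Lemma 5.1, followed by $\mathbb D''_k\to\mathbb L$. We have just identified that second map with the one induced by $\Sigma\partial_k\to L_k$. This proves (2). ∎

**Proof of Theorem D.** Part (1) holds by construction, and part (2) follows from Proposition 6.1. So $E_l(0)\to E_{l-1}(0)$ is $c_l$-connected, and $c_l$ increases with $l$. By (6.1), the connectivity of $E(0)\to E_l(0)$ tends to infinity. Hence $E(0)\to E_k(0)$ is $c_{k+1}$-connected. ∎

**Proof of Theorem A(1) and (2).** Let $\mathcal K_k$ be the fibre of $E_k(0)\to E_k(\mathbb R^j)$ at the image of $e$. Since $E_1$ is constant, $\mathcal K_1\simeq*$.

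Let $y\in\mathcal K_{k-1}$ have image $x\in E_{k-1}(0)$. Then $e$ and $y$ determine a point of $G_x(\mathbb R^j)$. The fibre of $\mathcal K_k\to\mathcal K_{k-1}$ over $y$ is the fibre of $G_x(0)\to G_x(\mathbb R^j)$ at this point. The cofibre sequence $S(U)_+\to S^0\to S^U$, for $U=\bar\rho_k\otimes\mathbb R^j$, gives
$$\operatorname{fib}\big(\mathbb L_k(0)\to\mathbb L_k(\mathbb R^j)\big)=\mathbb K_{k,j}.$$
By Proposition 6.1 and (N), the fibre over $y$ is $\operatorname{Null}(\tilde o)$ for some $\tilde o\in\Omega^\infty\Sigma\mathbb K_{k,j}$. Define $o_k(y)=[\tilde o]$. Its vanishing does not depend on the identifications chosen. This proves (1).

It follows that $\mathcal K_l\to\mathcal K_{l-1}$ is $c_l$-connected. By (6.1), the connectivity of $\mathcal K\to\mathcal K_l$ tends to infinity. This proves (2). ∎

## 7. The first obstruction

Let $j=1$. Let $\mathcal K'$ be the fibre of $P_1F(0)\to P_1F(\mathbb R)$ at the image of $e$.

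**Lemma 7.1.** *$o_2=0$ if and only if $\mathcal K'\ne\emptyset$.*

*Proof.* Write $\mathbb E^\flat=\operatorname{fib}(\mathbb E(0)\to\mathbb E(\mathbb R))$. By Proposition 6.1(1) and (N), the obstruction to $\mathcal K'\ne\emptyset$ is the image of $o_2$ under $\pi_{-1}\mathbb L_2^\flat\to\pi_{-1}(\mathbb D'_1)^\flat$.

By Proposition 6.1(2) and Lemma 3.1, the preceding map $(\mathbb D''_2)^\flat\to\mathbb L_2^\flat$ is induced, up to equivalence, by $(\Sigma_2)_+\wedge(S^0\to S^{\bar\rho_2})$. This is equivariantly null, because $S^0\to S^1$ is null. So the homomorphism above is injective. ∎

For a space $Z$ over $X$, let $\mathbb S[Z]$ be the fibrewise suspension spectrum of $Z\amalg X$. Let $\epsilon\colon\mathbb S[Z]\to\mathbb S[X]$ be the augmentation.

Let $A\in\mathcal A$ and $W\in F(\mathbb R,A)$, and put $K=A_{\mathbb R}$. We have maps
$$r\colon K\to M,\qquad s_\pm\colon M\to K,\qquad i\colon K\to W,\qquad w_\pm\colon X\to W .$$
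Since $W$ is a complement,
$$\operatorname{fib}\big(\mathbb S[W]\to\mathbb S[X]\big)\simeq\operatorname{fib}\big(\mathbb S[K]\xrightarrow{r}\mathbb S[M]\big)\simeq\mathbb S[K]/\mathbb S[M_-]=\mathbf T .\tag{7.1}$$
So $\lambda_\pm=is_\pm-w_\pm\epsilon$ define maps $F(\mathbb R,A)\to\Omega^\infty\Gamma_M(\mathbf T)$, natural in $A$. For the embedding $e$, the class $[\lambda_-]$ is the stabilization of $[\nu^+]$.

**Lemma 7.2.** *$\mathcal K'\ne\emptyset$ if and only if $[\lambda_-]=[\lambda_+]=0$ for $e$.*

*Proof.* The target of $(\lambda_-,\lambda_+)$ is 1-excisive in $A$, and $P_1$ is left exact. So it suffices to construct a $P_1$-equivalence $F(0,-)\to\operatorname{fib}(\lambda_-,\lambda_+)$ over $F(\mathbb R,-)$.

Let $\widehat F(A)$ be the space of $W\in F(\mathbb R,A)$ equipped with homotopies $is_\pm\simeq w_\pm f$ over $X$. Decompression lifts to $\widehat F$. Suppose $A$ is $m$-connected with $m\ge2$. Then the fibres of $W$ are $m$-connected. By the Freudenthal theorem, $\widehat F\to\operatorname{fib}(\lambda_-,\lambda_+)$ is $(2m-c)$-connected.

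The two homotopies amount to an extension of the structure maps to $(A\amalg\partial X)*_XS^0\to W$. This is adjoint to a map $A\amalg\partial X\to B$, where $B$ is the fibrewise space of paths from $w_-$ to $w_+$. The fibre of $F(0,A)\to\widehat F(A)$ is the space in Lemma 4.1 for this map.

The map $B\to X$ is $m$-connected, and the evaluation $B_{\mathbb R}\to W$ is $(2m+1)$-connected. The composite
$$H_t(M,A)\to H_t(X,B)\cong H_{t+1}(X,B_{\mathbb R})\to H_{t+1}(X,W)$$
is an isomorphism, because $W$ is a complement. So its first map is an isomorphism for $t\le2m$, and $H_t(X,M\cup_AB)=0$ for $t\le2m$. By Lemma 4.1, $F(0,A)\to\widehat F(A)$ is $(2m-c)$-connected. Now apply (H1). ∎

**Lemma 7.3.** *For the embedding $e$, we have $[\lambda_-]=0$ if and only if $[\lambda_+]=0$.*

*Proof.* The sections $w_\pm$ agree over $\partial X$. By (7.1), their difference defines a class $z\in\pi_0\Gamma(\mathbb S[K])$ with $rz=0$ and $iz=w_+-w_-$. Its image $\alpha\in\pi_0\Gamma(\mathbf T)$ is a normal invariant, because $e$ is an embedding. Put $i_\pm=i-w_\pm\epsilon$, regarded as maps $\mathbb S[K]\to\mathbf T$.

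Since $K=M_-\cup M_+$, the fibrewise diagonal $K\to K/M_-\wedge K/M_+$ is trivial. Hence
$$\big((1-s_-r)\wedge(1-s_+r)\big)\Delta=0 .$$
Composing with $i\wedge i$ gives
$$\big((i_--\lambda_-r)\wedge(i_+-\lambda_+r)\big)\Delta z=0 .\tag{7.2}$$

Two of the four terms in (7.2) vanish. First, $(r\wedge r)\Delta z=\Delta rz=0$. Second, $(i_-\wedge i_+)\Delta z=0$. Indeed, $iz$ comes from $\mathbb S[X_-\cup_{\partial X}X_+]$, and the same diagonal argument applies to this union.

The relation $(r\wedge r)\Delta z=0$ also gives $(r\wedge1)\Delta z=(r\wedge(1-s_-r))\Delta z$. Under (7.1), both maps $i_\pm(1-s_-r)$ are the quotient map $\mathbb S[K]\to\mathbf T$. So $(r\wedge i_\pm)\Delta z=\Delta\alpha$. The remaining terms of (7.2) now give
$$D_\alpha[\lambda_-]+\tau D_\alpha[\lambda_+]=0\quad\text{in }\pi_0\Gamma(\mathbf T\wedge\mathbf T),$$
where $\tau$ switches the factors. The claim follows from Lemma 5.2. ∎

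Lemmas 7.1–7.3 prove Theorem A(3). This completes the proofs of Theorem A and Corollary B.

## 8. Sharpness

We prove Theorem C. Segal, Skopenkov and Spież [SSS] use Whitehead products in a related way to obstruct embeddings of polyhedra.

Put $l=q-1\ge2$, so that $p=2l$ and $n=3l+1$. The Borromean rings in $(\mathbb R^l)^3\subset S^{3l}$ consist of the sphere
$$S_1=\{(x,y,z):x=0,\ |y|^2+|z|^2/4=1\}$$
and its images $S_2,S_3$ under cyclic permutation of the coordinates. Frame each sphere using the flat disc it bounds. In each pair of components, one of the two discs misses the other sphere, so the pair is a trivial framed link.

Let $Z$ be the exterior of $S_1\cup S_2$. Then $Z\simeq S^l\vee S^l\vee S^{3l-1}$. The sphere $S_3$ represents, up to sign, the Whitehead product of the two meridians [H]. In particular, it is nonzero in $\pi_{2l-1}Z$.

Let $M$ be obtained from $D^n$ by attaching three handles of index $2l$ along this framed link. Then $\operatorname{codim}M\ge l+1=q$. Let $M_{ij}\subset M$ be the union of $D^n$ with the $i$th and $j$th handles. It is a boundary connected sum of two copies of $S^{2l}\times D^{l+1}$, so it embeds in $D^n$.

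**An embedding of $M\times I$ with trivial link.** The dual handle decomposition gives
$$M/\partial M\simeq(S^{l+1}\vee S^{l+1}\vee S^{l+1})\cup_\varphi e^{3l+1}.$$
The projection of $\varphi$ to the wedge of the $i$th and $j$th spheres is the attaching map for $M_{ij}/\partial M_{ij}$. This projection is null, because the collapse $S^n\to M_{ij}/\partial M_{ij}$ has degree one.

Triple Whitehead products first occur in degree $3l+1$. By Hilton's theorem, these three projections therefore detect $\varphi\in\pi_{3l}$. So $\varphi=0$, and there is a map $\alpha\colon S^n\to M/\partial M$ of degree one.

For $X=D^n$, the map $\alpha$ is a point of $N(0)$. Then $b(\alpha)$ is an embedding of $M\times I$ in $D^n\times I$. Its link is trivial by the definition of $N$.

**No embedding of $M$.** Suppose $M$ has a complement $C$ in $D^n$. Then
$$C'=C\cup_{\partial M}\overline{M\setminus M_{12}}$$
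is a complement for $M_{12}$, after pushing $M_{12}$ into the interior of $M$. The space $C'$ is simply connected, and Mayer–Vietoris gives
$$\widetilde H_*(\partial M_{12})\cong\widetilde H_*(M_{12})\oplus\widetilde H_*(C').$$
The boundary $\partial M_{12}$ is the connected sum of two copies of $S^{2l}\times S^l$. So below degree $3l$, the reduced homology of $C'$ is free on the two meridians. It follows that $Z\subset\partial M_{12}\to C'$ is $(3l-1)$-connected, and hence injective on $\pi_{2l-1}$.

But $S_3$ bounds the core of the third handle, which lies in $C'$. This contradicts $[S_3]\ne0$ in $\pi_{2l-1}Z$. ∎

In these examples $4p+5\le3n$. By Corollary B(2), the first obstruction vanishes while $o_3(y)\ne0$ for every $y\in\mathcal K_2$.
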